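\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,tikz-cd}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\KK}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
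\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\KH}{K\!H}
\newcommand{\HP}{H\!P}
\newcommand{\HC}{H\!C}
\newcommand{\HX}{H\!X}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\title{Roe's transgression conjecture for the\\ algebraic coarse character map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Roe's conjecture that the coarse character map on the algebraic $K$-theory of finite propagation, locally trace-class operators transgresses to the Chern character of the Higson corona. The result holds for every proper metric space, in every degree, and for every $K$-theory class of the full Higson corona.
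\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $M$ be a proper metric space with Higson corona $\partial_hM$. Write $\cB M$ for the algebra of locally trace-class operators of finite propagation over $M$, and $C^*M$ for its norm closure, the Roe algebra. A class $\xi\in K_p^\alg(\cB M)$ can be paired with a class $x\in K^{p-1}(\partial_hM)$ in two ways.

One way is to send $\xi$ to $\iota_*\xi\in K^\tp_p(C^*M)$ and apply the index pairing, which gives an integer. The other is cohomological. The algebraic Chern character and the coarse character map $\chi$ turn $\xi$ into a coarse homology class, and this can be evaluated on the transgression $T\ch(x)\in\HX^*(M)$. The outcome is a finite sum of operator traces. Roe asked whether
\begin{equation}\label{eq:main}
\big\langle\chi\ch(\xi),T\ch(x)\big\rangle=\langle\iota_*\xi,x\rangle
\end{equation}
always holds \cite[remark after Proposition~5.29]{Roe}. We use the formulation of his conjecture given by Engel and Ludewig \cite{EL}.

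The following cases are known. Roe treated index classes of Dirac operators on complete manifolds, with $x$ pulled back from a polyhedral corona \cite[Proposition~5.29]{Roe}. Ludewig and Thiang \cite{LT25} allow arbitrary $M$ and $\xi$ in degrees $0$ and $1$, for the coarse cohomology classes defined by transverse half-spaces or partitions. Engel and Ludewig \cite{EL} consider $p\in\{0,1\}$, a complete manifold $M$ compactified to a finite CW-pair by a Higson dominated corona, and $x$ pulled back from that corona. They prove \eqref{eq:main} if $\xi$ comes from a summable Fredholm module. They prove it for all $\xi$ if the assembly map is surjective and the map $\KH_*(\cB M)\to K_*^\tp(C^*M)$ from homotopy $K$-theory is injective, as happens for $\R^n$. More recently, Bunke \cite{Bunke} formulated the problem in equivariant coarse homotopy theory. He solves it for cones over finite complexes, also with finite group actions. He extends this, after projecting the corona to a finite complex, to spaces with additional geometric data that define a motivic transgression.

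\medskip

Our main result is that \eqref{eq:main} needs no hypotheses. Let $\cB^qM$ denote the algebra of locally $q$-summable operators of finite propagation.

\begin{thmA}
Let $M$ be a proper metric space and $p\in\Z$. Then \eqref{eq:main} holds for all $\xi\in K_p^\alg(\cB M)$ and all $x\in K^{p-1}(\partial_hM)$. More generally, it holds for all $\xi\in\KH_p(\cB^qM)$, where $1\le q<\infty$.
\end{thmA}

Signs and normalizing constants are fixed in Section~\ref{sec:prelim}; see \eqref{eq:even} and \eqref{eq:odd} for degrees $0$ and $1$. It follows that the main diagram of \cite{EL} commutes for every metrizable Higson dominated corona (Corollary~\ref{cor:diagram}).

We deduce Theorem~A from a local index theorem. For a pointed finite complex $Z$, let $\cL Z$ be the algebra of bounded sequences $(T_\nu)$ of operators over $Z$ that are trace-class away from the base point and whose propagation tends to zero (Definition~\ref{def:L}). The two pairings have analogues $\tr$ and $\ind$ for this algebra. Their values are sequences of numbers, defined for large $\nu$.

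\begin{thmB}
Let $Z$ be a pointed finite CW-complex, $p\in\Z$, $\xi\in\KH_p(\cL Z)$ and $y\in\tilde K^p(Z)$. Then the sequences $\tr(\xi,\ch y)$ and $\ind(\xi,y)$ agree for all sufficiently large $\nu$.
\end{thmB}

Localized index formulas for elliptic operators and Fredholm modules are due to Connes--Moscovici \cite{CM} and Moscovici--Wu \cite{MW}. In Theorem~B the class $\xi$ is arbitrary. The terms of a sequence need not be related to each other, and their trace norms may grow at any rate.

The proof also shows that most of the pairing vanishes on the subalgebra $\cF M\subset\cB M$ of operators that are locally of finite rank.

\begin{thmC}
If $\xi\in\KH_p(\cB M)$ comes from $\KH_p(\cF M)$, then $\langle\chi\ch(\xi),Tc\rangle=0$ for all $c\in H^{n-1}(\partial_hM;\CC)$ with $n\ne p$. In particular, a locally compact idempotent of finite propagation has index pairing zero with every class in $K^1(\partial_hM)$.
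\end{thmC}

Ludewig and Thiang asked whether an idempotent over $\cB M$ itself, rather than over its unitization, can have nonzero Hall conductance \cite[\S4.2]{LT23}. Theorem~C shows that it cannot (Remark~\ref{rem:hall}). For lattice systems, such vanishing results are known in the periodic case \cite{CMST,Read} and in dimension two \cite{KF}.

\subsubsection*{Outline of the argument.}

We never try to represent $\xi$ by a $K$-homology cycle. Instead we simplify $x$. It is pulled back along a map from $\partial_hM$ to a finite polyhedron $N$. By rescaling, this map yields more and more slowly varying maps from $M$ to the suspension $Z$ of $N$, and hence a homomorphism $\cB M\to\cL Z$. This reduces Theorem~A to Theorem~B (Section~\ref{sec:transgression}). A theorem of Serre and a suspension argument then reduce Theorem~B to spheres (Section~\ref{sec:spheres}).

For $Z=S^n$ we conjugate operators by $z_1^{\theta_1}\cdots z_n^{\theta_n}$, where $z\in\TT^n$ and the $\theta_j$ are indicator functions of hemispheres. An alternating sum over coordinate subtori turns $\xi$ into a virtual vector bundle of finite rank. In Section~\ref{sec:flux} we compute its Chern number twice. The Chern--Weil formula gives the trace pairing, and deforming the $\theta_j$ to continuous functions gives the index pairing.

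Several ingredients are borrowed. Comparison with a cone is standard in coarse geometry \cite{HR} and is central to \cite{Bunke}. The algebra $\cL Z$ is a sequential, algebraic form of Yu's localization algebra \cite{Yu}. The flux torus comes from the theory of the quantum Hall effect \cite{AS,NTW}, and polynomial dependence on the fluxes is the idea behind \cite{KF}. The cocycles and support ideals of transverse half-spaces appear in \cite{LT25}, where integrality is proved by dimension reduction. The alternating sum iterates Cuntz's construction for quasi-homomorphisms \cite{Cuntz}.

\section{Preliminaries}\label{sec:prelim}

We assume that $M$ is unbounded, since otherwise its corona is empty. Let $H$ be the $M$-module on which $\cB M$ acts. Choose a maximal $1$-separated set $X\subset M$ and a Borel retraction $M\to X$ that moves points by at most $1$. Its fibers give a decomposition $H=\bigoplus_{a\in X}H_a$. Bounded subsets of $X$ are finite. A bounded operator $T$ lies in $\cB M$ if and only if its blocks $T_{ab}\colon H_b\to H_a$ are trace-class and vanish for $d(a,b)$ large.

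The retraction is a coarse equivalence, so it identifies the Higson coronas and the coarse cohomology groups of $M$ and $X$. We may therefore compute both sides of \eqref{eq:main} using functions and cochains on $X$.

\subsection{The index pairing}

To keep track of signs, we represent all classes in degree zero. Put $I=(0,1)$. For a $C^*$-algebra $A$ and a locally compact space $U$ we use the models
\[
K_p^\tp(A)=K_0\big(A\otimes C_0(I^m)\big),\qquad K_c^p(U)=K_c^0(I^r\times U),\qquad m\equiv r\equiv p\pmod 2.
\]
Different values of $m$ or $r$ are identified by the Bott class on $I^2$, normalized by $\int\ch=1$. The Chern character of a class in $K_c^p(U)$ is the usual rational one, integrated over $I^r$. We write
\[
\deg=\int_{I^{2l}}\ch\;\colon\; K_0\big(C_0(I^{2l})\otimes\KK\big)\longrightarrow\Z
\]
for the Bott isomorphism. The boundary map $\partial\colon K_0(C_0(I^{1+r})\otimes A/J)\to K_0(C_0(I^r)\otimes J)$ of an extension is given the sign for which $\ch\circ\,\partial=\delta\circ\ch$ on compact pairs.

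Higson functions commute with $C^*M$ modulo compact operators, so multiplication is a homomorphism $\mu\colon C(\partial_hM)\otimes C^*M\to\BB(H)/\KK(H)$. The index pairing is
\[
\langle\zeta,x\rangle=\deg\partial\mu_*(x\times\zeta),\qquad \zeta\in K_p^\tp(C^*M),\quad x\in K^{p-1}(\partial_hM),
\]
where $I^r\times I^m$ has the product orientation. We will need the following standard estimate.

\begin{lem}\label{lem:comm}
Let $T$ be a bounded operator on a Hilbert space $\bigoplus_aH_a$. Let $u$ be a bounded real function of $a$ such that $|u(a)-u(b)|\le\varepsilon$ whenever $T_{ab}\neq0$. Then $\|[u,T]\|\le4\varepsilon\|T\|$.
\end{lem}

\begin{proof}
We may assume $\varepsilon>0$. Replacing $u$ by $u'=\varepsilon\lfloor u/\varepsilon\rfloor$ changes the commutator by at most $2\varepsilon\|T\|$. With respect to the level sets of $u'$, the operator $T$ is tridiagonal. So $[u',T]$ is $\varepsilon$ times the difference of the two off-diagonals, each of which has norm at most $\|T\|$.
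\end{proof}

\subsection{Cochains, transgression and the coarse character map}\label{sec:cochains}

An \emph{$n$-cochain} on a set is an antisymmetric complex function of $n+1$ points, with coboundary $\delta\phi(a_0,\dots,a_{n+1})=\sum_i(-1)^i\phi(a_0,\dots,\widehat{a_i},\dots,a_{n+1})$. No continuity is required. Coarse cohomology $\HX^*(X)$ is computed by the cochains that, for each $D$, are nonzero on only finitely many tuples of diameter at most $D$. The Alexander--Spanier cohomology of a compact space is computed by germs of cochains along the diagonal.

For a pointed compact space $(Z,*)$ put $Z_0=Z\setminus\{*\}$. Then $\tilde H^*(Z)=H_c^*(Z_0)$ is computed by the germs that vanish near $(*,\dots,*)$. Suppose a cochain on an open set $U\subset Z_0$ is locally zero outside a compact set $K\subset U$. It defines such a germ: we keep its values on tuples in a compact neighborhood of $K$ in $U$, and set it to zero on all other tuples.

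Let $g\colon\partial_hX\to N$ be a continuous map to a finite polyhedron. As $N$ is a Euclidean neighborhood retract, $g$ extends to a neighborhood of $\partial_hX$ in the Higson compactification. The complement of this neighborhood is finite. Hence $g$ is the boundary value of a map $g\colon X\to N$ whose variation vanishes at infinity. If $\psi$ is a cochain on $N$ with $\delta\psi=0$ near the diagonal, then $\delta g^*\psi$ is a coarse cocycle. The transgression, being a connecting homomorphism, is given by
\begin{equation}\label{eq:T}
T\big(g^*[\psi]\big)=[\delta g^*\psi];
\end{equation}
see \cite[Chapter~5]{Roe} and \cite[\S3.1]{EL}. By continuity of $K$-theory and of Alexander--Spanier cohomology, every class on $\partial_hX$ is pulled back along such a map $g$.

A coarse $n$-cochain $\phi$ defines a cyclic cochain on $\cB M$ by the finite sum
\begin{equation}\label{eq:tau}
\tau_\phi(T_0,\dots,T_n)=\sum_{a_0,\dots,a_n}\phi(a_0,\dots,a_n)\Tr\big((T_0)_{a_0a_1}(T_1)_{a_1a_2}\cdots(T_n)_{a_na_0}\big),
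\end{equation}
and $b\tau_\phi=\tau_{\delta\phi}$. The coarse character map $\chi_n\colon\HC_n(\cB M)\to\HX_n(M)$ satisfies $\langle\chi_n(\,\cdot\,),\phi\rangle=\tau_\phi(\,\cdot\,)$.

For functions $u=(u_1,\dots,u_n)$ on a set, define the cocycle
\[
\phi_u(a_0,\dots,a_n)=\frac1{n!}\det\big(1,u_1(a_i),\dots,u_n(a_i)\big)_{i=0,\dots,n}.
\]
For $n\ge1$ it is the coboundary of $\frac1{n!}\det(u_j(a_i))$. Since a simplex is acyclic, every cocycle on a finite set is a linear combination of cocycles $\phi_u$. With $a_{n+1}=a_0$ we have $\det\big(u_j(a_i)-u_j(a_{i+1})\big)_{i,j=1}^n=n!\,\phi_u(a_0,\dots,a_n)$. Consequently
\begin{equation}\label{eq:kubo}
n!\,\tau_{\phi_u}(T_0,\dots,T_n)=\sum_{\sigma\in S_n}\sgn(\sigma)\Tr\big(T_0[u_{\sigma(1)},T_1]\cdots[u_{\sigma(n)},T_n]\big),
\end{equation}
and this identity holds separately for each closed path of blocks.

\subsection{The algebraic Chern character in all degrees}

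Recall from \cite[Chapter~III]{Connes} that an \emph{$n$-cycle} over an algebra $B$ is a differential graded algebra with a closed graded trace $\int$ of degree $n$ and a homomorphism from $B$ to its degree zero part. Cyclic cocycles are exactly the characters $\int b_0\,db_1\cdots db_n$ of cycles. The cup product $\tau\#\tau'$ is the character of the graded tensor product.

Let $\eta\in K_0(B)$ be the difference of an idempotent matrix $P$ over the unitization and its scalar part. For a cyclic $2l$-cocycle $\tau$ put $\tau[\eta]=\frac1{l!}\tau(P,\dots,P)$. Here $\tau$ is extended to matrices by the trace and vanishes if an argument is the adjoined unit. Curvatures add under tensor products, so for cocycles of even degree
\begin{equation}\label{eq:mult}
(\tau\#\tau')[\eta\times\eta']=\tau[\eta]\cdot\tau'[\eta'].
\end{equation}

Classes of other degrees will be represented by families of idempotents. Regard
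\[
\Omega=s(1-s)\CC[s]\qquad\text{and}\qquad\Lambda=(z-1)\CC[z,z^{-1}],\quad z=e^{2\pi is},
\]
as subalgebras of $C_0(I)$. A \emph{parameter algebra} is a tensor product $R$ of $m_+$ copies of $\Omega$ and $m_-$ copies of $\Lambda$. Its \emph{degree} is $p=m_+-m_-$ and its \emph{dimension} is $m=m_++m_-$. It is a subalgebra of $C_0(I^m)$ and carries the cyclic cocycle $[I^m]=\int f_0\,df_1\cdots df_m$.

\begin{defn}
For $\eta\in K_0(B\otimes R)$ and a cyclic $n$-cocycle $\tau$ on $B$ with $n+m=2l$, put
\begin{equation}\label{eq:tr}
\tr(\eta,\tau)=(-1)^{n(n-1)/2}\,n!\,(2\pi i)^n\Big(\frac i{2\pi}\Big)^l\,\big(\tau\#[I^m]\big)[\eta].
\end{equation}
If $n+m$ is odd, put $\tr(\eta,\tau)=0$. We write $\tr(\eta,\phi)$ for $\tr(\eta,\tau_\phi)$ and extend additively to cocycles of mixed degree.
\end{defn}

Weibel's homotopy $K$-theory \cite{Weibel} receives a natural map from algebraic $K$-theory, and both $\iota_*$ and $\ch$ factor through it; see \cite{Cortinas,CT08}. The path extension and the Toeplitz extension give isomorphisms $\KH_*(B\otimes\Omega)\cong\KH_{*+1}(B)$ and $\KH_*(B\otimes\Lambda)\cong\KH_{*-1}(B)$. For $R$ of degree $p$ we thus obtain a natural map
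\[
j_R\colon K_0(B\otimes R)\longrightarrow\KH_0(B\otimes R)\cong\KH_p(B).
\]
The next lemma collects the standard facts about these maps that we use.

\begin{lem}\label{lem:KH}
The signs of the maps $j_R$ can be chosen so that the following holds for all complex algebras $B$.
\begin{enumerate}
\item[(i)] Every class in $\KH_p(B)$ has the form $j_R(\eta)$ for some $R$ of degree $p$.
\item[(ii)] For a homomorphism from $B$ to a $C^*$-algebra $A$, the image of $j_R(\eta)$ in $K_p^\tp(A)$ is the image of $\eta$ in $K_0(A\otimes C_0(I^m))$.
\item[(iii)] For a cyclic cocycle $\tau$ of degree $n\equiv p$, one has $\tr(\eta,\tau)=c_{p,n}\,\tau(\ch j_R(\eta))$, with a nonzero constant $c_{p,n}$ that depends only on $p$ and $n$.
\end{enumerate}
\end{lem}

\begin{proof}
One has $\KH_p(B)=\operatorname{colim}_kK_{-k}(B\otimes\Omega^{\otimes(p+k)})$ by \cite[\S8.1]{CT07}. The Toeplitz boundary map $K_{-k}(B'\otimes\Lambda)\to K_{-k-1}(B')$ is surjective for $k\geq0$ by Bass's fundamental theorem. This gives (i).

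The comparison map commutes with boundary maps. In topological $K$-theory the two extensions induce the suspension and Bott isomorphisms, up to sign. This gives (ii) and fixes the signs.

The Chern character also commutes with boundary maps, and the boundary map of periodic cyclic cohomology is compatible with external products \cite{CQ,Nistor}. Both $\HP^1(\Omega)$ and $\HP^1(\Lambda)$ are spanned by $[I]$. Hence each of the two isomorphisms defining $j_R$ is dual to a nonzero multiple of $\tau\mapsto\tau\#[I]$. This gives (iii) with a constant that might depend on $R$. Now let $\omega\in K_0(\Omega\otimes\Lambda)$ be the Bott class defined by the unit $z$, with $\deg\omega=1$. Replacing $(R,\eta)$ by $(R\otimes\Omega\otimes\Lambda,\eta\times\omega)$ does not change $j_R(\eta)$. By \eqref{eq:mult} it does not change $\tr(\eta,\tau)$ either. So one constant serves for all $R$ of degree $p$.
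\end{proof}

We may therefore write $\tr(\xi,\tau)$ for $\xi=j_R(\eta)$. The periodic coarse character map $\chi$ has the components $c_{p,n}\chi_n$, that is,
\begin{equation}\label{eq:norm}
\langle\chi\ch(\xi),\phi\rangle=\tr(\xi,\phi).
\end{equation}
For an idempotent $P$ and an invertible $U$ this means
\begin{align}
\tr([P],\phi)&=(2\pi i)^k\,\frac{(2k)!}{k!}\,\tau_\phi(P,\dots,P),&n&=2k,\label{eq:even}\\
\tr([U],\phi)&=(2\pi i)^k\,k!\;\tau_\phi(U-1,U^{-1}-1,\dots,U-1,U^{-1}-1),&n&=2k+1.\label{eq:odd}
\end{align}
The first formula is \eqref{eq:tr} with $m=0$. For the second, compute on the module clutched by $U$ with the connection $d+s\vartheta$, where $\vartheta=U^{-1}dU$. Its curvature is $ds\,\vartheta-(s-s^2)\vartheta^2$, and $\int_0^1(s-s^2)^kds=k!^2/(2k+1)!$. This gives \eqref{eq:odd} up to a sign independent of $k$. That sign depends on whether one clutches with $U$ or with $U^{-1}$, a choice that affects both sides of \eqref{eq:main} alike, and we take it to be $+$.

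\begin{rem}
These are the formulas of \cite[\S2.2]{EL}, except that the factor printed there is $(2\pi i)^{-k}$. With the rational Chern character on the corona the exponent must be $+k$, as the quantization formulas of \cite{LT25} already show.
\end{rem}

\section{Main argument}

In this section we reduce Theorems~A and~B to one statement about spheres, Proposition~\ref{prop:sphere}.

\subsection{The localization algebra}

Let $(Z,*)$ be a pointed finite CW-complex with a compatible metric. By a \emph{$Z$-module} we mean a Hilbert space with an orthogonal decomposition $\bigoplus_{a\in Z}H_a$ in which only finitely many summands are nonzero. The summands may have infinite dimension. The propagation of an operator $T$ is the largest distance $d(a,b)$ with $T_{ab}\ne0$.

\begin{defn}\label{def:L}
Fix any sequence $(H_\nu)_{\nu\ge1}$ of $Z$-modules. Consider the norm bounded sequences of operators $T_\nu\in\BB(H_\nu)$ such that the propagation of $T_\nu$ tends to zero and $(T_\nu)_{ab}$ is trace-class unless $a=b=*$. Let $\cL Z$ be the algebra of these sequences modulo those that are eventually zero.
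\end{defn}

Let $\Z_\infty\subset\CC_\infty$ be the rings of all integer and all complex sequences, modulo those that are eventually zero. For a cochain $\phi$ that vanishes near $(*,\dots,*)$, formula \eqref{eq:tau} defines a cyclic cochain $\tau_\phi$ on $\cL Z$ with values in $\CC_\infty$. Indeed, the sum is finite for each $\nu$, and each term with a nonzero coefficient contains a trace-class factor. Since propagations tend to zero, $\tau_\phi$ depends only on the germ of $\phi$. Thus \eqref{eq:tr} defines a pairing
\[
\tr\colon\KH_p(\cL Z)\times\tilde H^*(Z)\longrightarrow\CC_\infty .
\]
Here Lemma~\ref{lem:KH}(iii) is applied after composing with linear functionals on $\CC_\infty$.

Let $\fQ$ be the $C^*$-algebra of bounded sequences in $\BB(H_\nu)$ modulo null sequences. Let $\fK\subset\fQ$ be the ideal given by sequences of compact operators, and let $\fL Z$ be the closure of the image of $\cL Z$. By the six-term sequence, a class in $K_0(C_0(I^{2l})\otimes\fK)$ lifts to the algebra of bounded sequences of compact operators, and two lifts differ in finitely many terms. So it has a degree in $\Z_\infty$. By Lemma~\ref{lem:comm}, continuous functions on $Z$ commute with $\fL Z$. Multiplication is therefore a homomorphism $\mu\colon C_0(Z_0)\otimes\fL Z\to\fK$, and we define
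\[
\ind\colon\KH_p(\cL Z)\times\tilde K^p(Z)\longrightarrow\Z_\infty,\qquad\ind(\xi,y)=\deg\mu_*(y\times\iota_*\xi).
\]

A pointed map $f\colon Z\to Z'$ turns $Z$-modules into $Z'$-modules. By uniform continuity it induces a homomorphism $f_*\colon\cL Z\to\cL Z'$. Directly from the definitions,
\begin{equation}\label{eq:nat}
\tr(f_*\xi,c)=\tr(\xi,f^*c),\qquad\ind(f_*\xi,y)=\ind(\xi,f^*y).
\end{equation}

\subsection{Transgression and localization}\label{sec:transgression}

Let $N$ be a finite polyhedron, embedded in the unit sphere of a Euclidean space. Let $CN$ be the cone $[0,1]\cdot N$, and put $Z=CN/N$. The pair $(CN,N)$ has connecting maps $\delta\colon H^{*-1}(N)\to\tilde H^*(Z)$ and $\partial\colon K^{*-1}(N)\to\tilde K^*(Z)$.

\begin{prop}\label{prop:cone}
For every continuous map $g\colon\partial_hM\to N$ there are a sequence of $Z$-modules and a homomorphism $\gamma\colon\cB M\to\cL Z$ such that
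\[
\langle\chi\ch(\xi),Tg^*c\rangle=\tr(\gamma_*\xi,\delta c),\qquad\langle\iota_*\xi,g^*x\rangle=\ind(\gamma_*\xi,\partial x)
\]
for all $\xi\in\KH_p(\cB M)$, $c\in H^*(N)$ and $x\in K^{p-1}(N)$. The left sides are read as constant sequences.
\end{prop}

\begin{proof}
Extend $g$ to $X$ as in Section~\ref{sec:cochains}. Fix $o\in X$ and put
\[
\lambda_\nu(a)=\min\Big\{1,\frac{1+d(o,a)}\nu\Big\},\qquad F_\nu=\lambda_\nu\cdot g\colon X\longrightarrow CN .
\]
If $d(a,b)\le D$, then
\begin{equation}\label{eq:slow}
|F_\nu(a)-F_\nu(b)|\le D/\nu+\lambda_\nu(a)\,|g(a)-g(b)|.
\end{equation}
For fixed $D$ the right side tends to zero uniformly in $a$ and $b$. Indeed, $|g(a)-g(b)|$ is as small as we wish for $a$ outside a finite set, and $\lambda_\nu\to0$ on that set.

The induced map $f_\nu\colon X\to Z$ sends all but finitely many points to the base point. It makes $H$ into a $Z$-module $H_\nu$. By \eqref{eq:slow}, the constant sequences define a homomorphism $\gamma\colon\cB M\to\cL Z$.

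\emph{The trace pairing.} Let $\psi$ represent $c$. Let $\pi\colon CN\to N$ be the radial projection, defined arbitrarily at the vertex. The cochain $\delta\pi^*\psi$ is locally zero away from the vertex. So $\delta c$ is represented by the cochain $\phi$ that equals $\delta\pi^*\psi$ on tuples in $\frac12CN$ and is zero otherwise. Since $\lambda_\nu>0$, we have $\pi F_\nu=g$. Given $D$, only finitely many tuples of diameter at most $D$ lie in the support of $\delta g^*\psi$, and for large $\nu$ all of them are mapped into $\frac12CN$. For such $\nu$ we get $f_\nu^*\phi=\delta g^*\psi$ on all tuples of diameter at most $D$. Hence $\gamma^*\tau_\phi=\tau_{\delta g^*\psi}$. The first identity now follows from \eqref{eq:T} and \eqref{eq:norm}.

\emph{The index pairing.} By \eqref{eq:slow} and Lemma~\ref{lem:comm}, the formula $u\otimes T\mapsto((u\circ F_\nu)T)_\nu$ defines a $*$-homomorphism $C(CN)\otimes C^*M\to\fQ$. The function $u\circ F_\nu-u\circ g$ has finite support, so the image lies in $\fK+\BB(H)$, where $\BB(H)$ is embedded as the constant sequences. We obtain a morphism of extensions
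\[
\begin{tikzcd}
C_0(Z_0)\otimes C^*M\ar[r]\ar[d,"\mu\circ(1\otimes\gamma)"']&C(CN)\otimes C^*M\ar[r]\ar[d]&C(N)\otimes C^*M\ar[d,"\mu\circ(g^*\otimes1)"]\\
\fK\ar[r]&\fK+\BB(H)\ar[r]&\BB(H)/\KK(H).
\end{tikzcd}
\]
The boundary map of the lower row is that of the Calkin extension, followed by the constant embedding $\KK(H)\to\fK$. The boundary map of the upper row sends $x\times\iota_*\xi$ to $\partial x\times\iota_*\xi$. Naturality gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem~A, assuming Theorem~B]
Write $x=g^*x'$ for a map $g$ to a finite polyhedron. For $\xi\in\KH_p(\cB M)$, Proposition~\ref{prop:cone} and Theorem~B give
\[
\langle\chi\ch(\xi),T\ch(x)\rangle=\tr(\gamma_*\xi,\delta\ch x')=\tr(\gamma_*\xi,\ch\partial x')=\ind(\gamma_*\xi,\partial x')=\langle\iota_*\xi,x\rangle .
\]
This covers $K_p^\alg(\cB M)$, since both sides factor through $\KH_p(\cB M)$. Finally, $\cB M$ is an ideal in $\cB^qM$ with nilpotent quotient. The inclusion therefore induces isomorphisms on $\KH_*$ and $\HP_*$; compare \cite[Remark~3.6]{EL}. The second isomorphism extends $\chi$ to $\cB^qM$, and the first reduces the claim for $\cB^qM$ to the case just proved.
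\end{proof}

We record the homological form of the theorem. Let $N$ now be any metrizable Higson dominated corona. Let $T_N$ and $\tau_N\colon K_p^\tp(C^*M)\to\tilde K^{\mathrm{an}}_{p-1}(N)$ be the transgressions of \cite{EL}. The Alexander--Spanier homology of $N$ with complex coefficients is the dual of its cohomology. We can therefore define the homological Chern character by $\langle\ch\zeta,\ch x\rangle=\langle\zeta,x\rangle$. For finite complexes this is the usual one.

\begin{cor}\label{cor:diagram}
For every proper metric space $M$, every such $N$ and every $p\in\Z$,
\[
T_N\circ\chi\circ\ch=\ch\circ\,\tau_N\circ\iota_*\;\colon\;K_p^\alg(\cB M)\longrightarrow\tilde H_{p-1}^{\mathrm{per}}(N).
\]
\end{cor}

\begin{proof}
The classes $\ch(x)$ span the cohomology of $N$. On $\ch(x)$, the two maps evaluate to the two sides of \eqref{eq:main} for the pullback of $x$ to $\partial_hM$. For the right side this is \cite[Lemma~2.2]{EL}.
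\end{proof}

\begin{rem}
Theorem~A concerns the Higson corona itself. We make no claim about the stable Higson corona of \cite{EM}, for which the left side of \eqref{eq:main} is a priori an infinite series. Nor do we construct natural homotopies of maps of spectra, as \cite{Bunke} does for cones.
\end{rem}

\subsection{Reduction to spheres}\label{sec:spheres}

Let $n\geq1$, and let $S^n\subset\R^{n+1}$ have coordinates $w_0,\dots,w_n$. Its base point is the south pole $w_0=-1$. Let $\theta_j$ be the indicator function of $\{w_j\ge0\}$, for $1\le j\le n$. On the hemisphere $\{w_0>0\}$ the cocycle $\phi_\theta$ is locally zero away from the north pole. It thus defines a reduced cocycle on $S^n$, which we call $\psi_n$.

To identify its class, let $\phi$ be a compactly supported $k$-cocycle on a locally compact space $U$, and let $\theta$ be the indicator function of $[0,\infty)$. Define a cochain on $U\times(-1,1)$ by
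\begin{equation}\label{eq:susp}
\Sigma\phi\big((a_0,b_0),\dots,(a_{k+1},b_{k+1})\big)=\frac1{k+1}\sum_i(-1)^{i+k+1}\,\theta(b_i)\,\phi(a_0,\dots,\widehat{a_i},\dots,a_{k+1}).
\end{equation}
Near the diagonal it equals $(-1)^k\delta(\bar\theta\phi)$, where $\bar\theta$ is the mean of $\theta$ over the vertices. The function $\bar\theta\phi-\phi\cup\theta$ is locally zero outside a compact set. Hence $\Sigma\phi$ represents the cross product $[\phi]\times[\delta\theta]$. Expanding a determinant along its last column gives
\begin{equation}\label{eq:laplace}
\Sigma\phi_u=\phi_{(u,\theta)} .
\end{equation}
By induction, $[\psi_n]$ is the class with integral $1$, if we orient $S^n$ by the coordinates $w_1,\dots,w_n$ on the upper hemisphere.

The following proposition is proved in Section~\ref{sec:flux}.

\begin{prop}\label{prop:sphere}
There is a class $\beta_n\in\tilde K^n(S^n)$ with $\ch\beta_n=(-1)^{n(n-1)/2}[\psi_n]$ such that
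\[
\tr(\xi,\ch\beta_n)=\ind(\xi,\beta_n)
\]
for every sequence of $S^n$-modules and every $\xi\in\KH_p(\cL S^n)$ with $p\equiv n\pmod 2$.
\end{prop}

Classes of even degree need not come from spheres, even rationally, so we also need a suspension. Regard $\ell^2$ of the $\nu$-th roots of unity as an $S^1$-module. The cyclic shifts form an invertible element of $\cL S^1$, and we let $\sigma\in K_0(\cL S^1\otimes\Omega)$ represent its class. For large $\nu$, the cocycle $\psi_1$ is nonzero on exactly one pair of neighboring points. So \eqref{eq:odd} and Proposition~\ref{prop:sphere} give
\begin{equation}\label{eq:shift}
\ind(\sigma,\beta_1)=\tr(\sigma,\psi_1)=1,
\end{equation}
after reversing the shift if necessary. Tensor products of modules and operators give a homomorphism $\cL Z\otimes\cL S^1\to\cL(Z\wedge S^1)$. Hence a class $\eta\in K_0(\cL Z\otimes R)$ has a suspension
\[
\eta\times\sigma\in K_0\big(\cL(Z\wedge S^1)\otimes R\otimes\Omega\big).
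\]

\begin{lem}\label{lem:susp}
Let $R$ have even dimension $m$. For $y\in\tilde K^0(Z)$ and $c\in\tilde H^n(Z)$ with $n$ even,
\[
\ind(\eta\times\sigma,y\times\beta_1)=\ind(\eta,y),\qquad\tr(\eta\times\sigma,c\times[\psi_1])=\tr(\eta,c).
\]
\end{lem}

\begin{proof}
The first identity follows from \eqref{eq:shift} and the multiplicativity of $\deg$. No sign occurs, because $m$ is even.

For the second, let $\phi$ represent $c$. Identify $(-1,1)$ with the upper half of $S^1$, so that $\Sigma\phi$ represents $c\times[\psi_1]$. We claim that
\begin{equation}\label{eq:cup}
(n+1)!\,\tau_{\Sigma\phi}=n!\,\tau_\phi\#\tau_{\psi_1}\qquad\text{on }\cL Z\otimes\cL S^1 .
\end{equation}
Evaluate both sides on elementary tensors $T_i\otimes S_i$. The right side is a universal linear combination of products of values of $\tau_\phi$ and $\tau_{\psi_1}$, in which each $T_i$ and each $S_i$ occurs once and the cyclic order is kept. Take $\nu$ large and expand all operators into blocks. On both sides only closed paths of blocks contribute, and these paths have small diameter.

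Fix such a path in $Z$ and one in $S^1$. If the first meets the base point, or the second leaves the upper half of the circle, then both contributions vanish. Otherwise all blocks are trace-class, and $\delta\phi$ vanishes identically on the vertex set of the first path. By linearity we may assume $\phi=\phi_u$ on that set. Then $\Sigma\phi=\phi_{(u,\theta)}$ by \eqref{eq:laplace}. By \eqref{eq:kubo}, $n!\,\tau_{\phi_u}$ is the character of the following cycle: trace-class operators tensored with the exterior algebra on generators $e_1,\dots,e_n$, with differential $\sum_je_j[u_j,\,\cdot\,]$ and with the trace of the top coefficient as integral. The tensor product of the cycles for $u$ and for $\theta$ maps to the cycle for $(u,\theta)$, preserving differential and integral. This proves \eqref{eq:cup}.

Since $m$ is even, \eqref{eq:cup} and \eqref{eq:mult} give
\[
(n+1)!\,\big(\tau_{\Sigma\phi}\#[I^{m+1}]\big)[\eta\times\sigma]=n!\,\big(\tau_\phi\#[I^m]\big)[\eta]\cdot\big(\tau_{\psi_1}\#[I]\big)[\sigma].
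\]
Since $n$ is even, $(-1)^{(n+1)n/2}=(-1)^{n(n-1)/2}$. Thus $\tr(\eta\times\sigma,\Sigma\phi)=\tr(\eta,\phi)\tr(\sigma,\psi_1)$ by \eqref{eq:tr}, and \eqref{eq:shift} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We use the following theorem of Serre \cite[Chapter~V]{Serre}. If $Z$ is a finite complex and $n$ is odd, then every class in $H^n(Z;\Z)$ has a nonzero multiple that is the pullback of the generator along a map $f\colon Z\to S^n$. After a rotation of $S^n$, the map $f$ is pointed.

Let $p$ be odd. The Chern character is a rational isomorphism, so the classes $f^*\beta_n$ with $n$ odd span $\tilde K^p(Z)\otimes\Q$. For these classes the theorem follows from \eqref{eq:nat} and Proposition~\ref{prop:sphere}. Both sides are additive in $y$ and $\CC_\infty$ is torsion-free, so the theorem holds for all $y$.

Let $p$ be even, and write $\xi=j_R(\eta)$. We have $\ch(y\times\beta_1)=\ch(y)\times[\psi_1]$. By Lemma~\ref{lem:susp}, the assertion is the odd case for $Z\wedge S^1$, applied to $\eta\times\sigma$ and $y\times\beta_1$.
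\end{proof}

\section{Flux insertion}\label{sec:flux}

It remains to prove Proposition~\ref{prop:sphere} and Theorem~C. Fix a sequence of $S^n$-modules, and write $\cL=\cL S^n$ and $\fL=\fL S^n$. Let $\xi=j_R(\eta)$, where $R$ has dimension $m$ and $n+m=2l$. We associate with $\eta$ a sequence of compactly supported virtual vector bundles on $I^n\times I^m$.

\subsection{Definition}

\begin{lem}\label{lem:diff}
Let $\pi_1,\dots,\pi_n$ be commuting idempotent endomorphisms of a ring $C$, and let $J=\bigcap_j\ker\pi_j$. Then $K_0(J)\to K_0(C)$ is injective, and $\prod_j(1-\pi_{j*})$ factors through a unique map
\[
\Delta\colon K_0(C)\longrightarrow K_0(J).
\]
This map is natural for homomorphisms that commute with the $\pi_j$.
\end{lem}

\begin{proof}
The functor $K_0$ is split exact on nonunital rings. So $K_0(\ker\pi_1)$ is identified with $\ker\pi_{1*}$. The other $\pi_j$ preserve $\ker\pi_1$. By induction $K_0(J)$ is identified with $\bigcap_j\ker\pi_{j*}$, which is the image of $\prod_j(1-\pi_{j*})$. Naturality follows from uniqueness.
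\end{proof}

Put $\varepsilon=1/(2n)$ and $A_j=\{|w_j|\le\varepsilon\}\subset S^n$. The intersection $A_1\cap\dots\cap A_n$ consists of two cubes $D_+$ and $D_-$, around the north and the south pole. Let $\cI_j\subset\cL$ consist of the sequences that are eventually supported in $W\times W$, for every neighborhood $W$ of $A_j$. This is a $*$-ideal, because propagations tend to zero. Put $\cI=\bigcap_j\cI_j$.

Let $q$ be the indicator function of the upper hemisphere. Elements of $\cI$ are eventually supported near $D_+\cup D_-$, so they commute with $q$. Multiplication by $q$ is thus a homomorphism
\[
q\colon\cI\longrightarrow\cS,
\]
where $\cS$ is the algebra of norm bounded sequences of trace-class operators modulo those that are eventually zero. We write $\Tr_+(T)=\Tr(qT)\in\CC_\infty$.

Introduce variables $z_j=e^{2\pi it_j}$, and let $\pi_j$ be the substitution $z_j=1$. These substitutions act on the algebra
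\[
\cC=\Big\{\sum_{\kappa\in\Z^n}T_\kappa z^\kappa\in\cL[z_1^{\pm1},\dots,z_n^{\pm1}]\;:\;T_\kappa\in\cI_j\text{ whenever }\kappa_j\neq0\Big\},
\]
and their common kernel is $\Lambda^{\otimes n}\otimes\cI$. Since $\theta_j$ is a projection, $z^\theta=\prod_j(1-\theta_j+z_j\theta_j)$ is an invertible Laurent polynomial. Define
\[
\alpha\colon\cL\longrightarrow\cC,\qquad\alpha(T)=z^\theta\,T\,z^{-\theta}.
\]
The coefficient of $z^\kappa$ in $\alpha(T)$ consists of the blocks $T_{ab}$ with $\theta(a)-\theta(b)=\kappa$. If $\kappa_j\ne0$, these blocks cross the equator $\{w_j=0\}$. So $\alpha(T)$ does lie in $\cC$.

\begin{defn}
The \emph{flux class} of $\eta$ is
\[
\Phi(\eta)=q_*\Delta\alpha_*\eta\in K_0\big(\Lambda^{\otimes n}\otimes\cS\otimes R\big),
\]
where Lemma~\ref{lem:diff} is applied to $\cC\otimes R$. We write $\deg\Phi(\eta)\in\Z_\infty$ for the degree of its image in $K_0(C_0(I^n\times I^m)\otimes\fK)$.
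\end{defn}

Represent $\Phi(\eta)$ by an idempotent $Q$ minus its scalar part. For large $\nu$, the term $Q_\nu$ is a smooth family of idempotents on the closed cube $[0,1]^{2l}$. It differs from its scalar part by a smooth trace-class family that vanishes on the boundary. The Chern--Weil formula gives
\begin{equation}\label{eq:CW}
\deg\Phi(\eta)=\Big(\frac1{l!}\Big(\frac i{2\pi}\Big)^l\int_{I^n\times I^m}\Tr\big(Q_\nu(dQ_\nu)^{2l}\big)\Big)_\nu .
\end{equation}
For each fixed $\nu$, the trace-class version of this formula follows from the matrix version by finite rank approximation and holomorphic functional calculus. No uniformity in $\nu$ is needed.

\subsection{Comparison with the trace pairing}

\begin{lem}\label{lem:fluxtrace}
We have $\deg\Phi(\eta)=(-1)^{n(n-1)/2}\tr(\eta,\psi_n)$.
\end{lem}

\begin{proof}
Consider the forms $\sum_EF_E\,dt_E$, where $E$ runs over the subsets of $\{1,\dots,n\}$ and $F_E\in\cC$ has all its coefficients in $\bigcap_{j\in E}\cI_j$. For $F\in\cC$, the derivative $\partial F/\partial t_j$ has coefficients in $\cI_j$. So these forms are a differential graded algebra under the de Rham differential. A form of top degree has coefficients in $\cI$, and we define its integral as $\int_{I^n}\Tr_+$. This is $\Tr_+$ of the coefficient of $z^0$, so it vanishes on exact forms.

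The integral is also a graded trace. To see this, let $S\in\bigcap_{j\in E}\cI_j$ and $T\in\bigcap_{j\notin E}\cI_j$. For large $\nu$, if $S_{ab}$ and $T_{ba}$ are both nonzero, then $a$ and $b$ are both near $D_+$ or both near $D_-$. Summing $\Tr(S_{ab}T_{ba})=\Tr(T_{ba}S_{ab})$ over the pairs of the first kind gives $\Tr_+(ST)=\Tr_+(TS)$.

We have constructed an $n$-cycle over $\cC$. Let $\rho$ be its character. Then $\pi_j^*\rho=0$ for each $j$, since no factor $dt_j$ can arise from the image of $\pi_j$. Moreover,
\[
d\alpha(T)=2\pi i\sum_jz^\theta[\theta_j,T]z^{-\theta}\,dt_j .
\]
A closed path of small diameter on which $\phi_\theta$ is nonzero lies near one of the poles, and $\Tr_+$ selects the paths near the north pole. Hence \eqref{eq:kubo} gives $\alpha^*\rho=(2\pi i)^nn!\,\tau_{\psi_n}$. It follows that
\[
\big(\rho\#[I^m]\big)[\Delta\alpha_*\eta]=\big(\rho\#[I^m]\big)[\alpha_*\eta]=(2\pi i)^n\,n!\,\big(\tau_{\psi_n}\#[I^m]\big)[\eta].
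\]
On $\Lambda^{\otimes n}\otimes\cI\otimes R$, the cocycle $\rho\#[I^m]$ is the pullback under $q$ of $\int_{I^n\times I^m}\Tr(F_0\,dF_1\cdots dF_{2l})$. Multiply the last display by $(i/2\pi)^l$ and compare with \eqref{eq:CW} and \eqref{eq:tr}.
\end{proof}

\subsection{Comparison with the index pairing}

\begin{lem}\label{lem:fluxindex}
There is a class $\beta_n\in K_c^0(I^n\times S^n_0)=\tilde K^n(S^n)$, depending only on $n$, such that
\[
\ch\beta_n=(-1)^{n(n-1)/2}[\psi_n]\qquad\text{and}\qquad\deg\Phi(\eta)=\ind(\eta,\beta_n).
\]
\end{lem}

\begin{proof}
\emph{Completing the algebras.} Let $\fI_j\subset\fL$ be the closure of the image of $\cI_j$, and let $\fI=\bigcap_j\fI_j$. An intersection of finitely many closed ideals in a $C^*$-algebra is the closed span of their product. Hence the image of $\cI$ is dense in $\fI$, and multiplication by $q$ is a $*$-homomorphism $\fI\to\fK$. Put
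\[
\fC=\big\{F\in C(\TT^n,M_{2^n}(\fL))\;:\;F-\pi_jF\text{ has values in }M_{2^n}(\fI_j)\text{ for all }j\big\}.
\]
The common kernel of the $\pi_j$ on $\fC$ is $C_0(I^n)\otimes M_{2^n}(\fI)$. Map $\cC$ to the upper left corner of $\fC$. By naturality of $\Delta$, we have $\deg\Phi(\eta)=\deg q_*\Delta\alpha_*\eta$, where $\alpha_*\eta$ is now taken in $K_0(\fC\otimes C_0(I^m))$. This class depends only on the image of $\eta$ in $K_0(\fL\otimes C_0(I^m))$, which we also call $\eta$.

\emph{The homotopy.} Choose a function $h\colon\R\to[0,1]$ that is $0$ on $(-\infty,-\varepsilon/2]$ and $1$ on $[\varepsilon/2,\infty)$, and such that $\sqrt h$ and $\sqrt{1-h}$ are smooth. Put $h_j=h(w_j)$. We cannot simply replace $\theta_j$ by $h_j$ in $z^\theta$, because the result would not be periodic in $t_j$. We use isometries instead. For $\lambda,s\in[0,1]$ put
\[
v(z,\lambda)=\begin{pmatrix}\sqrt{1-\lambda}\\ z\sqrt\lambda\end{pmatrix},\qquad V_s=\bigotimes_{j=1}^nv\big(z_j,(1-s)\theta_j+sh_j\big).
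\]
For each $z\in\TT^n$ this is a column of $2^n$ bounded functions on $S^n$, and bounded functions are multipliers of $\cL$ and of each $\cI_j$. We have $V_s^*V_s=1$, and $V_s$ is norm continuous in $(s,z)$. Thus
\[
\alpha_s(T)=V_s\,T\,V_s^*
\]
is a homotopy of $*$-homomorphisms on $\fL$.

This homotopy takes values in $\fC$. Indeed, for $T\in\cL$ the $(a,b)$-block of $\alpha_s(T)$ is $T_{ab}\otimes V_s(a)V_s(b)^*$. Suppose that $|a-b|<\varepsilon/2$ and that $a$ or $b$ lies outside $A_j$. Then $(1-s)\theta_j+sh_j$ is $0$ at both points or $1$ at both points. The $j$-th tensor factor of $V_s(a)V_s(b)^*$ is then $\operatorname{diag}(1,0)$ or $\operatorname{diag}(0,1)$, which does not depend on $z_j$. So $\alpha_s(T)-\pi_j\alpha_s(T)$ has entries in $\cI_j$.

At $s=0$ we have $V_0=Wz^\theta$, where $W$ is the value of $V_0$ at $z=(1,\dots,1)$. Hence $\alpha_0=W\alpha W^*$. Padded with zero columns, $W$ is a partial isometry in the multiplier algebra of $\fC$. Therefore $\alpha_0$ and $\alpha$ induce the same map on $K$-theory.

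At $s=1$ the entries of $V_1$ are continuous on $S^n$, so they commute with $\fL$. Hence $\alpha_1(T)=eT$, where $e=V_1V_1^*$. The projection $e$ belongs to the $C^*$-algebra
\[
\fE=\big\{u\in C(\TT^n\times S^n,M_{2^n}(\CC))\;:\;u=\pi_ju\text{ outside }\TT^n\times A_j\text{ for all }j\big\}.
\]
Multiplication is a $*$-homomorphism $\mu\colon\fE\otimes\fL\to\fC$ that commutes with the $\pi_j$. We have shown that $\alpha_*\eta=\mu_*([e]\times\eta)$. By the injectivity in Lemma~\ref{lem:diff}, it follows that $\Delta\alpha_*\eta=\mu_*(\Delta[e]\times\eta)$.

The common kernel of the $\pi_j$ on $\fE$ is $C_0(I^n\times(D_+^\circ\sqcup D_-^\circ),M_{2^n}(\CC))$. Let $\beta_n$ be the component of $\Delta[e]$ over $D_+^\circ$, extended by zero to $I^n\times S^n_0$. Multiplication by $q$ selects this component, so
\[
\deg\Phi(\eta)=\deg\mu_*(\beta_n\times\eta)=\ind(\eta,\beta_n).
\]

\emph{The Chern character of $\beta_n$.} Over $D_+=[-\varepsilon,\varepsilon]^n$ we have $e=e_1\otimes\dots\otimes e_n$. Here $e_j$ is the projection onto $v_j=v(z_j,h_j)$, and it depends only on $(t_j,w_j)$. Restricting to $D_+$ and using Lemma~\ref{lem:diff} again, we see that $\beta_n$ is the external product of the classes
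\[
[e_j]-[\pi_je_j]\in K_c^0\big(I\times(-\varepsilon,\varepsilon)\big).
\]
The line bundle $e_j$ has connection form $v_j^*dv_j=2\pi i\,h_j\,dt_j$. Its first Chern form is $\frac i{2\pi}d(v_j^*dv_j)=dt_j\wedge dh_j$, while $\pi_je_j$ is flat. So the Chern character of $\beta_n$ on $I^n\times D_+^\circ$ is represented by
\[
\prod_{j=1}^ndt_j\wedge dh_j=(-1)^{n(n-1)/2}\,dt_1\cdots dt_n\,dh_1\cdots dh_n .
\]
Integrating over $I^n$ and using $\int_{D_+}dh_1\cdots dh_n=1$ gives the formula for $\ch\beta_n$.
\end{proof}

Lemmas~\ref{lem:fluxtrace} and~\ref{lem:fluxindex} together prove Proposition~\ref{prop:sphere}. The proofs of Theorems~A and~B are now complete.

\subsection{Operators of locally finite rank}

\begin{proof}[Proof of Theorem~C]
Let $\cL^{\mathrm f}Z\subset\cL Z$ be defined by requiring finite rank instead of trace class in Definition~\ref{def:L}. The homomorphism $\gamma$ of Proposition~\ref{prop:cone} maps $\cF M$ to $\cL^{\mathrm f}Z$. It therefore suffices to show that $\tr(\eta,c)=0$ whenever $\eta\in K_0(\cL^{\mathrm f}Z\otimes R)$, the degree of $R$ is $p$, and $c\in\tilde H^n(Z)$ with $n\ne p$. We may assume $n\equiv p\pmod2$.

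The suspension of Lemma~\ref{lem:susp} preserves the finite rank condition and raises both $n$ and $p$ by one. So we may assume that $n$ is odd. By Serre's theorem and \eqref{eq:nat}, we may then assume $Z=S^n$ and $c=[\psi_n]$. By Lemma~\ref{lem:fluxtrace} we have to show that $\deg\Phi(\eta)=0$.

The flux class can be constructed within $\cL^{\mathrm f}S^n$, and its terms then involve only operators of finite rank. These operators form a directed union of matrix algebras. Each term therefore comes from $K_0(\Lambda^{\otimes n}\otimes R)$. Now $\Lambda^{\otimes n}\otimes R$ is a parameter algebra of degree $p-n$. By Lemma~\ref{lem:KH}(ii), the degree of each term lies in the image of
\[
K^\alg_{p-n}(\CC)=\KH_{p-n}(\CC)\longrightarrow K^\tp_{p-n}(\CC)=\Z .
\]
This map is zero. For $p<n$ its domain vanishes. For $p>n$ it is zero because flat bundles have vanishing rational Chern classes. This proves the first assertion.

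Now let $P$ be a locally compact idempotent of finite propagation. For a bounded Borel set $B$, choose a bounded Borel set $B'$ with $P1_B=1_{B'}P1_B$. The compact operator $P1_{B'}$ is the identity on the range of $P1_B$, so this range has finite dimension. Thus all blocks of $P$ have finite rank, and $[P]$ comes from $K_0(\cF M)$. For $x\in K^1(\partial_hM)$, the class $T\ch(x)$ has components only in degrees $n\geq2$. The first assertion with $p=0$ and Theorem~A now give $\langle[P],x\rangle=0$.
\end{proof}

\begin{rem}\label{rem:hall}
Let $u_1,\dots,u_n$ be the indicator functions of coarsely transverse half-spaces in $M$. The Kubo pairing of \cite{LT23,LT25} is a multiple of the pairing with $\phi_u$. For $n=2$ it is the Hall conductance. If some $u_j$ is constant, then $\phi_u=0$. Otherwise the signed distances to the half-spaces, increased by $1$ in absolute value, form a proper coarse map $F\colon M\to\R^n$. Then $g=F/|F|$ has vanishing variation and $\phi_u=\delta g^*\psi$, where $\psi=\frac1{n!}\det(\theta_j(a_i))$ and the $\theta_j$ are the indicator functions of the coordinate hemispheres of $S^{n-1}$. Since $\delta\psi$ is locally zero on $S^{n-1}$, the class of $\phi_u$ is transgressed. By Theorem~C and its proof, the Kubo pairings with $n\geq1$ vanish on all idempotent matrices over $\cB M$. The nonzero values found in \cite{LT25} for idempotents thus require the unitization.
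\end{rem}

\begin{thebibliography}{CMST14}
\addcontentsline{toc}{section}{References}

\bibitem[AS85]{AS} J.~E. Avron and R.~Seiler, \emph{Quantization of the Hall conductance for general, multiparticle Schr\"odinger Hamiltonians}, Phys. Rev. Lett. 54 (1985), 259--262.

\bibitem[Bun25]{Bunke} U.~Bunke, \emph{Transgressions and Chern characters in coarse homotopy theory}, arXiv:2512.16749.

\bibitem[CMST14]{CMST} L.~Chen, T.~Mazaheri, A.~Seidel and X.~Tang, \emph{The impossibility of exactly flat non-trivial Chern bands in strictly local periodic tight binding models}, J. Phys. A 47 (2014), 152001.

\bibitem[Con94]{Connes} A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem[CM90]{CM} A.~Connes and H.~Moscovici, \emph{Cyclic cohomology, the Novikov conjecture and hyperbolic groups}, Topology 29 (1990), 345--388.

\bibitem[Cor11]{Cortinas} G.~Corti\~nas, \emph{Algebraic v. topological $K$-theory: a friendly match}, in: Topics in Algebraic and Topological $K$-Theory, Lecture Notes in Math. 2008, Springer, 2011, 103--165.

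\bibitem[CT07]{CT07} G.~Corti\~nas and A.~Thom, \emph{Bivariant algebraic $K$-theory}, J. Reine Angew. Math. 610 (2007), 71--123.

\bibitem[CT08]{CT08} G.~Corti\~nas and A.~Thom, \emph{Comparison between algebraic and topological $K$-theory of locally convex algebras}, Adv. Math. 218 (2008), 266--307.

\bibitem[Cun87]{Cuntz} J.~Cuntz, \emph{A new look at $KK$-theory}, $K$-Theory 1 (1987), 31--51.

\bibitem[CQ97]{CQ} J.~Cuntz and D.~Quillen, \emph{Excision in bivariant periodic cyclic cohomology}, Invent. Math. 127 (1997), 67--98.

\bibitem[EM06]{EM} H.~Emerson and R.~Meyer, \emph{Dualizing the coarse assembly map}, J. Inst. Math. Jussieu 5 (2006), 161--186.

\bibitem[EL25]{EL} A.~Engel and M.~Ludewig, \emph{Transgressing the algebraic coarse character map}, arXiv:2507.10816.

\bibitem[HR95]{HR} N.~Higson and J.~Roe, \emph{On the coarse Baum--Connes conjecture}, in: Novikov Conjectures, Index Theorems and Rigidity, Vol.~2, Cambridge Univ. Press, 1995, 227--254.

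\bibitem[KF20]{KF} A.~Kapustin and L.~Fidkowski, \emph{Local commuting projector Hamiltonians and the quantum Hall effect}, Comm. Math. Phys. 373 (2020), 763--769.

\bibitem[LT23]{LT23} M.~Ludewig and G.~C. Thiang, \emph{Quantization of conductance and the coarse cohomology of partitions}, arXiv:2308.02819.

\bibitem[LT25]{LT25} M.~Ludewig and G.~C. Thiang, \emph{Large-scale quantization of trace I: Finite propagation operators}, arXiv:2506.10957.

\bibitem[MW94]{MW} H.~Moscovici and F.~Wu, \emph{Localization of topological Pontryagin classes via finite propagation speed}, Geom. Funct. Anal. 4 (1994), 52--92.

\bibitem[Nis97]{Nistor} V.~Nistor, \emph{Higher index theorems and the boundary map in cyclic cohomology}, Doc. Math. 2 (1997), 263--295.

\bibitem[NTW85]{NTW} Q.~Niu, D.~J. Thouless and Y.-S. Wu, \emph{Quantized Hall conductance as a topological invariant}, Phys. Rev. B 31 (1985), 3372--3377.

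\bibitem[Rea17]{Read} N.~Read, \emph{Compactly supported Wannier functions and algebraic $K$-theory}, Phys. Rev. B 95 (2017), 115309.

\bibitem[Roe93]{Roe} J.~Roe, \emph{Coarse cohomology and index theory on complete Riemannian manifolds}, Mem. Amer. Math. Soc. 104 (1993), no.~497.

\bibitem[Ser53]{Serre} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. 58 (1953), 258--294.

\bibitem[Wei89]{Weibel} C.~Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83 (1989), 461--488.

\bibitem[Yu97]{Yu} G.~Yu, \emph{Localization algebras and the coarse Baum--Connes conjecture}, $K$-Theory 11 (1997), 307--318.

\end{thebibliography}

\end{document}
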